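\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\rlambda}{\bar{\lambda}}
\newcommand{\rmu}{\bar{\mu}}
\newcommand{\mk}[1]{\underline{#1}}

\title{A Bijection for FCFS Directed Matching\\ and Burke's Theorem for Parallel Service Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Customers and servers of several types appear in one i.i.d.\ sequence, and each server takes the oldest compatible waiting customer or is lost. Adan, Kleiner, Righter and Weiss, 2018, showed that swapping all the matched pairs produces another i.i.d.\ sequence, matched first come first served in reversed time, and they deduced a Burke theorem for redundancy systems and matching queues. We give a short proof of these results. We mark the waiting customers and perform each swap when its server arrives. One such step is a bijection of marked sequences, and it preserves product measure because it only transposes two items. The product form, the reversal theorem and Burke's theorem are read off from this bijection, with no balance equations and no Palm calculus. We also show that uniqueness of the doubly infinite matching needs a condition on the remote past, and we prove it under a condition that every stationary matching satisfies.
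\end{abstract}

\section{Introduction}

Let $\C=\{c_1,\ldots,c_I\}$ be a set of customer types and $\S=\{s_1,\ldots,s_J\}$ a set of server types, with a bipartite graph that says which pairs are compatible. We are concerned with three systems on this graph, all operated first come first served (FCFS).
\begin{compactitem}[-]
\item
{\em The matching queue.} Customers of type $c$ and servers of type $s$ arrive in independent Poisson streams of rates $\lambda_c>0$ and $\mu_s>0$. Customers wait. A server departs at once, taking along the oldest compatible customer if there is one.
\item
{\em The redundancy system} of Gardner et al.\ \cite{gardner}. Customers arrive as before, but there is one permanent server of each type. Server $s$ works at exponential rate $\mu_s$ on the oldest compatible customer present. Several servers may work on one customer, who leaves when the first of them finishes.
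\item
{\em The directed matching model} of Adan, Kleiner, Righter and Weiss \cite{akrw}. This is the matching queue with only the order of the arrivals retained. Its input is an i.i.d.\ sequence of types indexed by $\Z$.
\end{compactitem}

The main result of \cite{akrw} is that the directed model is reversible under the exchange of matched pairs, and that the two queues therefore satisfy a version of Burke's theorem \cite{burke}. The proof follows the one that Adan, Bu\v{s}i\'c, Mairesse and Weiss \cite{abmw} gave for the symmetric matching model, where the exchange transformation was introduced. It starts from a product form that is verified by partial balance. It then builds the matching on $\Z$ by subadditivity and by forward and backward coupling, reverses each perfectly matched block, and passes from blocks to sequences by Palm calculus. The Burke property alone can also be obtained from the theory of order independent queues \cite{bkk}, as explained by Gardner and Righter \cite{gr}. That argument checks partial balance for a given formula by induction on the queue length. It covers more general queues, but it does not give the exchange theorem.

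In this paper a single observation, Lemma \ref{lem.bijection}, does the work of both arguments:
\begin{compactitem}[-]
\item
One step of matching and exchanging is a measure preserving bijection of marked sequences. Running it in both directions constructs the stationary matching on $\Z$.
\item
The product form is the measure of the sequences with a given word of marked customers.
\item
The exchanged sequence is i.i.d.\ because nothing constrains the items to the left of the first mark. Its matching is FCFS in reversed time because that is the rule of the inverse step.
\item
Burke's theorem holds because a departure that leaves a given queue behind, and an arrival that finds that queue, correspond to the same set of marked sequences.
\end{compactitem}
The only outside facts we use are the basic theory of irreducible Markov chains and the marking theorem for Poisson processes.

The closest earlier work is on the detailed Markov chains of \cite{abmw}, of Moyal, Bu\v{s}i\'c and Mairesse \cite{mbm} for general graphs, and of Weiss \cite{weiss} for the directed model. The part of our marked sequence between the first mark and the present is the detailed state of \cite{weiss}. Its product weights and its possible values are found there (Theorems 4 and 5), and the verification of the weights includes the remark that a match can be undone by a local rule. Weiss obtains these weights as a consequence of the reversal theorem, and both \cite{mbm} and \cite{weiss} compare the transition probabilities of two chains on words of varying length. What we add is to keep the whole sequence, which turns the step into a bijection and lets us deduce the reversal theorem from it. Lifting a chain to a larger one with monomial weights is a familiar device in combinatorics, see for instance \cite{abcn}, and the use of time reversal to prove Burke's theorem is due to Reich \cite{reich}.

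Section \ref{sec.model} states the theorems and Section \ref{sec.bijection} presents the bijection. Time reversal is proved in Section \ref{sec.reversal} and Burke's theorem in Section \ref{sec.burke}. Uniqueness of the matching, which Burke's theorem does not need, is proved in the appendix.

\subsection*{Notation}
For $C\subseteq\C$, the server types compatible with at least one member of $C$ form the set $\S(C)$. A set in a subscript indicates a sum, as in $\lambda_C=\sum_{c\in C}\lambda_c$. We put $\rlambda=\lambda_\C$, $\rmu=\mu_\S$, $\alpha_c=\lambda_c/(\rlambda+\rmu)$ and $\beta_s=\mu_s/(\rlambda+\rmu)$. Superscripts are positions in a sequence, and earlier positions are to the left.

\section{The Directed Matching Model}
\label{sec.model}

\subsection{The stability condition}
We assume throughout that
\begin{equation}
\label{eqn.stability}
\lambda_C<\mu_{\S(C)}\qquad\mbox{for all nonempty } C\subseteq\C .
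\end{equation}
In particular each customer type has a compatible server type. The condition is necessary for stability: if it fails for $C$, the number of waiting customers with types in $C$ dominates a reflected random walk with nonnegative drift.

For a word $x=(c^1,\ldots,c^L)$ of customer types, $L\ge0$, let
\[
w(x)=\prod_{\ell=1}^L\frac{\lambda_{c^\ell}}{\mu_{\S(\{c^1,\ldots,c^\ell\})}},
\qquad G=\sum_x w(x),\qquad \pi(x)=\frac{w(x)}{G}.
\]
To see that $G<\infty$, group the words, as in \cite{mbm,weiss}, by the list $d_1,\ldots,d_k$ of their distinct types in order of first appearance. Write $C_i=\{d_1,\ldots,d_i\}$. A word in the group consists of $k$ pieces, the $i$th being $d_i$ followed by any word over $C_i$. Summing geometric series, the group has weight $\prod_{i=1}^k\lambda_{d_i}/(\mu_{\S(C_i)}-\lambda_{C_i})$, and there are finitely many groups.

\subsection{Matchings and the exchange transformation}
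Let $\mathbf{P}$ be the law of an i.i.d.\ sequence $z=(z^n)_{n\in\Z}$ whose items equal $c\in\C$ with probability $\alpha_c$ and $s\in\S$ with probability $\beta_s$. A {\em directed matching} of $z$ is a set of disjoint links $(m,n)$, where $m<n$, $z^m$ is a customer and $z^n$ is a compatible server. It is {\em FCFS} if it obeys the following rules.
\begin{compactitem}[-]
\item
{\em Server rule.} Each server takes the first of the compatible customers before it that no earlier server has taken, if there are any.
\item
{\em Customer rule.} Each customer takes the first of the compatible servers after it that no earlier customer has taken, if there are any.
\end{compactitem}
The two rules are equivalent. Each says that for a customer at $m$ and a compatible server at $n>m$, either $m$ is linked to a position $\le n$, or $n$ is linked to a position $\le m$.

The {\em queue} $Q_n$ is the set of positions $m\le n$ of customers that are not linked to a position $\le n$. We write $X(n)$ for the word of their types, from left to right.

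\begin{definition}
An FCFS directed matching is {\em regular} if it matches every customer and $\liminf_{n\to-\infty}|Q_n|<\infty$.
\end{definition}

\begin{definition}
The {\em exchanged sequence} $\tz$ is obtained from $z$ by swapping the two items of every link. Unmatched servers stay in place.
\end{definition}

\subsection{The theorems}
The next three theorems correspond to Theorems 6.1--6.3 and 7.1 in the arXiv version of \cite{akrw}.

\begin{theorem}[Matching and product form]
\label{thm.matching}
Almost surely $z$ has exactly one regular matching. It is the limit, as $k\to\infty$, of the matchings started with an empty queue at time $-k$. The process $X(n)$ is a stationary ergodic Markov chain with distribution $\pi$.
\end{theorem}

\begin{theorem}[Time reversal]
\label{thm.reversal}
The exchanged sequence $\tz$ of the regular matching has law $\mathbf{P}$. Almost surely, the same links form the regular matching of $\tz$ read from right to left.
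\end{theorem}

\begin{theorem}[Burke's theorem]
\label{thm.burke}
In the stationary matching queue and in the stationary redundancy system:
\begin{compactenum}[(i)]
\item
the departures of the customer types $c\in\C$ form independent Poisson processes with rates $\lambda_c$;
\item
for each $t$, the word of customers present at time $t$, in order of arrival, is independent of the departures up to time $t$.
\end{compactenum}
\end{theorem}

{\bf Remark:} In \cite{akrw} uniqueness is stated without the condition on $\liminf|Q_n|$, and what is proved there is the convergence of the matchings started empty. Some condition is needed, since the unrestricted statement fails already for one customer type and one server type. Every stationary FCFS matching that matches all the customers is regular. Both facts are shown in the appendix.

\section{A Bijection of Marked Sequences}
\label{sec.bijection}

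We consider sequences $y\in(\C\cup\S)^\Z$ in which every server type occurs arbitrarily far to the left. These have $\mathbf{P}$-probability one.

\begin{definition}
$\Omega_n$ is the set of pairs $(y,M)$, where $M$ is a finite set of {\em marked} positions $\le n$, each holding a customer, such that
\begin{equation}
\label{eqn.admissible}
\mbox{for } m\in M,\mbox{ none of } y^{m+1},\ldots,y^n \mbox{ is a server compatible with } y^m.
\end{equation}
We give pairs $(y,M)$ the measure $\nu=\mathbf{P}\times(\mbox{counting measure on finite subsets of }\Z)$.
\end{definition}

The {\em forward step} $\Phi_n$ acts on $\Omega_{n-1}$ according to the item in position $n$:
\begin{compactenum}[(a)]
\item If it is a customer, mark it.
\item If it is a server compatible with no marked customer, do nothing.
\item If it is any other server, swap it with the leftmost compatible marked customer, and erase that customer's mark.
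\end{compactenum}
The {\em backward step} $\Psi_n$ acts on $\Omega_n$, again according to the item in position $n$:
\begin{compactitem}
\item[(a$'$)] If it is a marked customer, erase the mark.
\item[(b$'$)] If it is a server, do nothing.
\item[(c$'$)] If it is an unmarked customer, swap it with the nearest compatible server on its left, and mark the customer in its new position.
\end{compactitem}

For example, let $c_1$ be compatible with $s_1,s_2,s_3$, let $c_2$ be compatible only with $s_2$, and $c_3$ only with $s_3$. Marks are underlined, and a bar follows the position last processed. Forward steps lead down the list and backward steps lead up.
\[
\begin{array}{l}
\cdots\ \mk{c_2}\ \ \mk{c_1}\mid c_3\ \ s_3\ \ s_1\ \ s_2\ \cdots\\[2pt]
\cdots\ \mk{c_2}\ \ \mk{c_1}\ \ \mk{c_3}\mid s_3\ \ s_1\ \ s_2\ \cdots\\[2pt]
\cdots\ \mk{c_2}\ \ s_3\ \ \mk{c_3}\ \ c_1\mid s_1\ \ s_2\ \cdots\\[2pt]
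\cdots\ \mk{c_2}\ \ s_3\ \ \mk{c_3}\ \ c_1\ \ s_1\mid s_2\ \cdots\\[2pt]
\cdots\ s_2\ \ s_3\ \ \mk{c_3}\ \ c_1\ \ s_1\ \ c_2\mid\cdots
\end{array}
\]

\begin{lemma}[Bijection]
\label{lem.bijection}
$\Phi_n$ is a bijection from $\Omega_{n-1}$ to $\Omega_n$ with inverse $\Psi_n$, and it preserves $\nu$.
\end{lemma}

\begin{proof}
Steps (a), (a$'$) preserve (\ref{eqn.admissible}) and undo each other, and so do (b), (b$'$).

Suppose (c) swaps a server $s$ at $n$ with a customer $c$ at $m$. By the choice of $m$, no marked customer to the left of $m$ is compatible with $s$, so the result is in $\Omega_n$. By (\ref{eqn.admissible}), no server strictly between $m$ and $n$ is compatible with $c$, so (c$'$) undoes the swap.

Suppose (c$'$) swaps a customer $c$ at $n$ with a server $s$ at $m$. By the choice of $m$, no server strictly between $m$ and $n$ is compatible with $c$, so the result is in $\Omega_{n-1}$. By (\ref{eqn.admissible}), no marked customer to the left of $m$ is compatible with $s$, so (c) undoes the swap.

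Finally, split $\Omega_{n-1}$ into countably many parts according to the sets of marks before and after the step. On each part, $\Phi_n$ acts on $y$ as the identity or as one fixed transposition of coordinates, and these maps preserve $\mathbf{P}$.
\end{proof}

\begin{lemma}[Weights]
\label{lem.weights}
The pairs in $\Omega_n$ whose marked customers spell $x=(c^1,\ldots,c^L)$ have measure $w(x)$. Hence $\nu(\Omega_n)=G$.
\end{lemma}

\begin{proof}
Let $g_\ell\ge0$ count the positions strictly between the $\ell$th mark and the next mark, or position $n+1$ if $\ell=L$. These numbers determine $M$. Condition (\ref{eqn.admissible}) says exactly that the items in the $\ell$th gap avoid $S_\ell=\S(\{c^1,\ldots,c^\ell\})$. So the measure is
\[
\prod_{\ell=1}^L\ \sum_{g_\ell\ge0}\alpha_{c^\ell}(1-\beta_{S_\ell})^{g_\ell}
=\prod_{\ell=1}^L\frac{\alpha_{c^\ell}}{\beta_{S_\ell}}=w(x).\qedhere
\]
\end{proof}

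\begin{proof}[Proof of Theorem \ref{thm.matching}, existence and product form]
Draw $(y_0,M_0)$ from $\nu/G$ on $\Omega_0$, and define $(y_n,M_n)$ for all $n\in\Z$ by forward and backward steps. By Lemma \ref{lem.bijection},
\begin{equation}
\label{eqn.law}
(y_n,M_n)\mbox{ has law $\nu/G$ on $\Omega_n$, for every } n.
\end{equation}
The measure and the rules are invariant under shifts of position, so the whole construction is stationary.

Step $k$ changes nothing to the right of $k$. Hence the item $y_k^n$ is the same for all $k<n$, and we call it $z^n$. The definition of $\Omega_n$ places no condition on the positions to the right of $n$. So by (\ref{eqn.law}) the items $z^{n+1},z^{n+2},\ldots$ are i.i.d.\ with probabilities $\alpha,\beta$, and are independent of $M_n$ and $(y_n^m)_{m\le n}$. The latter determine, through backward steps, everything that happened up to step $n$. Thus $z$ has law $\mathbf{P}$, and its items after $n$ are independent of the history up to $n$.

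A customer $z^m$ is marked at step $m$, and stays in place until a step (c) swaps it. Therefore the swapped pairs form a directed matching of $z$ that obeys the server rule and has queues $Q_n=M_n$. For fixed $k$,
\begin{equation}
\label{eqn.escape}
P\big(M_n\subseteq(k,n]\big)=P\big(M_0\subseteq(k-n,0]\big)\longrightarrow1\qquad\mbox{as } n\to\infty,
\end{equation}
because $M_0$ is finite. So almost surely every customer is matched.

The word $X(n+1)$ is a function of $X(n)$ and $z^{n+1}$. Hence $X$ is a Markov chain, and by Lemma \ref{lem.weights} it has law $\pi$ at all times. Every word can be reached from the empty word and can be emptied, and the empty word can be followed by itself. So the chain is ergodic. Being stationary, it is almost surely empty at arbitrarily early and at arbitrarily late times. In particular the matching is regular.
\end{proof}

\section{Time Reversal of the Directed Matching}
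\label{sec.reversal}

\begin{proof}[Proof of Theorem \ref{thm.reversal}]
After step $n$, an unmarked position $m\le n$ never changes again. Hence
\begin{equation}
\label{eqn.final}
y_n^m=\tz^m\qquad\mbox{for } m\le n,\ m\notin M_n .
\end{equation}
Fix $k$, let $n>k$, and condition on $M_n\subseteq(k,n]$. Then (\ref{eqn.admissible}) involves no position $\le k$, so by (\ref{eqn.law}) the items $(y_n^m)_{m\le k}$ are i.i.d.\ with probabilities $\alpha,\beta$. By (\ref{eqn.final}) they are the items $(\tz^m)_{m\le k}$. By (\ref{eqn.escape}) the probability of the conditioning event tends to $1$ as $n\to\infty$, so $(\tz^m)_{m\le k}$ has this law unconditionally. Since $k$ is arbitrary, $\tz$ has law $\mathbf{P}$.

Now let $\tz^n$ be a customer, so that step $n$ was a swap. By (c$'$), it is linked to the nearest compatible server of $y_n$ on its left. By (\ref{eqn.final}), the servers of $y_n$ to the left of $n$ are those of $\tz$, except for the ones in positions $M_n$. The exceptions are exactly the servers linked to customers of $\tz$ to the right of $n$. This is the customer rule for $\tz$ read from right to left. Between positions $n+1$ and $n$ the reversed queue has $|M_n|$ members, and this is $0$ for arbitrarily large $n$. So the reversed matching is regular.
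\end{proof}

\section{Embedding and Burke's Theorem}
\label{sec.burke}

\begin{proof}[Proof of Theorem \ref{thm.burke}]
We start in discrete time. Put $D^n=c$ if a customer of type $c$ is matched at step $n$, and $D^n=*$ if nobody is. Thus $D^n=c$ exactly when position $n$ of $(y_n,M_n)$ holds an unmarked $c$. An unmarked customer plays no part in (\ref{eqn.admissible}), so
\[
\{(y,M)\in\Omega_n:\ y^n=c,\ n\notin M\}=\{(y,M)\in\Omega_{n-1}:\ y^n=c\}.
\]
Restrict both sides to the pairs whose marks spell $x$, and apply (\ref{eqn.law}) at times $n$ and $n-1$:
\[
P\big(D^n=c,\ X(n)=x\big)=P\big(z^n=c,\ X(n-1)=x\big)=\alpha_c\,\pi(x).
\]
By subtraction, $P(D^n=*,\,X(n)=x)=\beta_\S\,\pi(x)$. So $D^n$ and $X(n)$ are independent.

It follows, by induction on $n\ge k$, that $D^k,\ldots,D^n,X(n)$ are mutually independent. Indeed, if this holds for $n$, then $(X(n),z^{n+1})$ is independent of $(D^k,\ldots,D^n)$. So is its function $(D^{n+1},X(n+1))$, and we have just seen that the two components of this pair are independent. Thus the $D^n$ are i.i.d., and $X(n)$ is independent of $(D^m)_{m\le n}$.

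Now take an independent Poisson process of rate $\rlambda+\rmu$, with points $\cdots<t_0\le0<t_1<\cdots$, and let $z^n$ arrive at time $t_n$. The process that equals $X(n)$ on $[t_n,t_{n+1})$ is the stationary matching queue. Its type $c$ departures are the points $t_n$ with $D^n=c$. The labels $D^n$ are i.i.d.\ and independent of the points, so these are independent Poisson processes of rates $\alpha_c(\rlambda+\rmu)=\lambda_c$. This proves (i). Given all the points, and the labels of those up to time $t$, the state at time $t$ has law $\pi$. This proves (ii).

In the redundancy system, server $s$ removes the oldest compatible customer at rate $\mu_s$, just as the stream of type $s$ servers does in the matching queue. So the two systems are the same Markov chain, as noted in \cite{akrw}, and they have the same departures.
\end{proof}

\appendix
\section{Appendix: Uniqueness of the Directed Matching}

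We use the monotone scheme of Loynes \cite{loynes}. The item $z^n$ updates a finite set of waiting customers by the server rule: a customer joins the set, and a server deletes its earliest compatible member, if there is one.

\begin{lemma}[Monotonicity]
\label{lem.monotone}
If finite sets $Q\subseteq Q'$ are updated by the same item, the inclusion is preserved and $|Q'|-|Q|$ does not increase.
\end{lemma}

\begin{proof}
A customer joins both sets. If a server deletes from $Q'$ a member of $Q$, it deletes the same member from $Q$. If it deletes anything from $Q$, it also deletes something from $Q'$.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{thm.matching}]
Let $Q^{[k]}_n$ be the queue started empty at time $-k$. By Lemma \ref{lem.monotone}, $Q^{[k]}_n\subseteq M_n$, so the two agree from the first time $\ge-k$ at which $M$ is empty. As $M$ is empty at arbitrarily early times, $Q^{[k]}_n=M_n$ for each $n$ and all large $k$. This proves the convergence, and shows that $M$ is a function of $z$.

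Call $e$ a {\em clearing time} if $M_e=\emptyset$ and $(z^{e+1},\ldots,z^{e+J})=(s_1,\ldots,s_J)$. By recurrence and the strong Markov property there is almost surely a positive clearing time. By stationarity there are then arbitrarily early ones. Fix a sequence $z$ for which this holds.

Let $Q_n$ be the queues of any regular matching of $z$. They are finite at arbitrarily early times, hence at all times. By Lemma \ref{lem.monotone}, $Q_n\supseteq Q_n^{[k]}$ for all $k\ge-n$. Hence $Q_n\supseteq M_n$, and the excess $|Q_n|-|M_n|$ is nonincreasing in $n$. If the excess is positive at a clearing time $e$, it is strictly smaller at $e+J$, because $M$ stays empty while some server finds a customer in $Q$. So a positive excess at any time would force $|Q_n|\to\infty$ as $n\to-\infty$, contrary to regularity. Thus $Q_n=M_n$ for all $n$, and the queues determine the links.
\end{proof}

{\bf Stationary matchings are regular.} An FCFS matching that matches every customer has finite queues. Otherwise some $Q_n$ would contain infinitely many customers of one type, and the last of them would never be reached. If in addition the law of $|Q_n|$ does not depend on $n$, Fatou's lemma gives $P(\liminf_{n\to-\infty}|Q_n|>K)\le P(|Q_0|>K)$, which tends to $0$ as $K\to\infty$.

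\medskip
{\bf Regularity cannot be dropped.} Take one customer type and one server type, with $\lambda<\mu$. Let $R_0=0$, and let $R_n-R_{n-1}$ be $1$ if $z^n$ is a customer and $-1$ if it is a server. Almost surely $R_n\to-\infty$ as $n\to\infty$, and $R_n\to\infty$ as $n\to-\infty$. For an integer $K$ put
\[
q_n=R_n-\min\Big(K,\ \inf_{m\le n}R_m\Big),
\qquad\mbox{so that}\qquad q_n=\max(q_{n-1}+R_n-R_{n-1},\,0).
\]
Let $Q_n$ consist of the last $q_n$ customers up to position $n$. By the recursion, these are the queues of an FCFS matching. It matches every customer, since $q_n=0$ for arbitrarily large $n$. But $q_n=R_n-K$ for all sufficiently early $n$. So different values of $K$ give different matchings, none of them regular.

\end{document}
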